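\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A short proof of the three asymptotic regimes for a Duffing-like evolution equation with a small source term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghisi, Gobbino and Haraux proved that an abstract model of a damped buckled beam has exactly three asymptotic regimes when the external force is eventually small. We give a short and self-contained proof of their full theorem. We correct the energy with an explicit nonlinear multiplier, so that in the whole phase space the dissipation controls the distance from the set of equilibria. The corrected energy can then increase only through two short intervals of values. This forces every solution to settle near an equilibrium, by the same argument in the stable and in the unstable case.

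\vspace{2ex}
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 35B40, 35L75, 35L90.

\vspace{2ex}
\noindent{\bf Key words:} Duffing equation, buckled beam, asymptotic behavior, strict Lyapunov function.
\end{abstract}

\section{Introduction}

Throughout this paper $H$ is a real Hilbert space with scalar product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$, and $A$ is a nonnegative self-adjoint operator in $H$ with domain $D(A)$. Our subject is the long time behavior of the equation
\begin{equation}
u''+u'+A^{2}u-\lambda Au+|A^{1/2}u|^{2}Au=f(t),
\label{eqn:duffing}
\end{equation}
where $\lambda>0$ and $f:[0,+\infty)\to H$ is continuous. When $H=L^{2}((0,1))$ and $Au=-u_{xx}$ with Dirichlet conditions, it describes a hinged beam under an axial load and a transversal force, as in the work of Holmes and Marsden~\cite{HM}.

\paragraph{\textmd{\textit{The three regimes}}}

Suppose that the first eigenvalue of $A$ is simple, and that $\lambda$ separates it from the rest of the spectrum. For $f=0$ there are then two stable equilibria and one saddle. The basic example is the scalar Duffing equation $x''+\delta x'-x+x^{3}=f(t)$. For this equation Haraux~\cite{H} showed that, if $f$ is small and $\delta\geq 2\sqrt{2}$, every solution approaches one of three special ones. Ghisi, Gobbino and Haraux~\cite{GGH1} removed the restriction on the damping, and proved the result for (\ref{eqn:duffing}) with constants that depend on $A$ only through the endpoints of the spectral gap. Their result is Theorem~\ref{thm:main} below.

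\paragraph{\textmd{\textit{Previous proofs}}}

The proof in~\cite{GGH1} has four parts. A first modified energy gives an ultimate bound for all solutions. Solutions whose first component stays small are studied by treating the two components separately. The other solutions are trapped in a potential well by a second modified energy, which has to be matched with the first one at a well chosen time. Finally, nearby solutions are compared by means of ultimate bounds for linear equations. The extension to non-commuting operators in~\cite{GGH2} keeps this division into four parts.

There is also a general theory of non-autonomous perturbations of gradient systems with compact attractors (see~\cite{CL,VZC}), which leads to conclusions of the same kind. We use neither that theory nor any compactness.

\paragraph{\textmd{\textit{Our contribution}}}

The theorem belongs to the authors of~\cite{GGH1}, and only the proof is new. We replace the first three parts of their argument by one explicit function $F$ of the state $U=(u,u')$, which satisfies
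\begin{equation}
\frac{d}{dt}F(U(t))\leq|f(t)|^{2}-\nu^{2}d(U(t))^{2},
\label{est:key}
\end{equation}
where $\nu>0$ and $d$ is the distance from the set of equilibria. This holds for all solutions and all times, so no a priori bound is required.

If $|f|\leq\ep$, then $F$ can increase only at distance $O(\ep)$ from an equilibrium, and there its value is within $O(\ep^{2})$ of one of two numbers. Therefore the oscillation of $F$ is eventually $O(\ep^{2})$, and integrating (\ref{est:key}) leads to $d=O(\ep)$. There is no need to know in advance which equilibrium the solution selects. The computation behind (\ref{est:key}) applies also to the difference of two solutions, and this replaces the linear theory in the fourth part.

\paragraph{\textmd{\textit{Origin of the tools}}}

Adding to the energy the product of the velocity and a gradient-like field is a known device, used by Haraux and Jendoubi~\cite{HJ} with the gradient of the potential. The point here is the choice (\ref{defn:Z}) of a field that is globally Lipschitz continuous. Inequalities like (\ref{est:key}) appear in the input-to-state stability theory of Angeli and Efimov~\cite{AE} for finite dimensional systems with several invariant sets. Bounding the oscillation of a Lyapunov function by the measure of its almost critical values is an idea from the study of perturbed gradient methods, see Tadi\'c and Doucet~\cite{TD}.

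Indefinite quadratic Lyapunov functions near a saddle are classical, and the reflection used in section~\ref{sec:close} occurs in the modified energy of~\cite{GGH2}. The splitting along the first eigenvector, the statement of Proposition~\ref{prop:close}, and the scheme for the basins of attraction (potential well, backward solvability, connectedness) come from~\cite{GGH1,GGH2}.

\paragraph{\textmd{\textit{Structure of the paper}}}

Section~\ref{sec:statements} contains the setting and the theorem. In section~\ref{sec:main} we state three auxiliary propositions and derive the theorem from them. We prove the propositions in section~\ref{sec:aux}.

\section{Statements}\label{sec:statements}

\subsection{Preliminary results}

\begin{defn}[Gap condition]
Given $0<\lambda_{1}<\lambda_{2}$, the operator $A$ satisfies the $(\lambda_{1},\lambda_{2})$ gap condition if $Ae_{1}=\lambda_{1}e_{1}$ for some unit vector $e_{1}$, and $|Ay|\geq\lambda_{2}|y|$ for all $y\in D(A)$ orthogonal to $e_{1}$.
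\end{defn}

From now on we assume this condition, and we take $\lambda\in(\lambda_{1},\lambda_{2})$. Since $|Au|\geq\lambda_{1}|u|$, we can use $|Au|$ as the norm of $D(A)$. The phase space is $\HH:=D(A)\times H$, with $\|(u,p)\|^{2}:=|Au|^{2}+|p|^{2}$. We set
$$N(u):=\left(|A^{1/2}u|^{2}-\lambda\right)Au,
\qquad
\sigma_{0}:=\sqrt{\frac{\lambda-\lambda_{1}}{\lambda_{1}}},
\qquad
\Sigma:=\{-\sigma_{0},0,\sigma_{0}\}.$$
Since $A^{2}(\sigma e_{1})+N(\sigma e_{1})=\lambda_{1}^{2}\sigma(\sigma^{2}-\sigma_{0}^{2})e_{1}$, the points $U_{\sigma}:=(\sigma e_{1},0)$ with $\sigma\in\Sigma$ are equilibria of the unforced equation.

Solutions are always taken in the class
$$\XX:=C^{0}([0,+\infty),D(A))\cap C^{1}([0,+\infty),H),$$
and equations are understood weakly, with test vectors in $D(A)$. For solutions $u$ and $v$ we write $U:=(u,u')$ and $V:=(v,v')$.

If $w,z\in\XX$, and $w''+A^{2}w=k$ with $k$ continuous with values in $H$, then
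\begin{gather}
\left(|w'|^{2}+|Aw|^{2}\right)'=2\langle k,w'\rangle,
\qquad
\langle Aw,w\rangle'=2\langle Aw,w'\rangle,
\label{id:energy}\\
\langle z,w'\rangle'=\langle z',w'\rangle+\langle k,z\rangle-\langle Aw,Az\rangle.
\label{id:mixed}
\end{gather}
These familiar identities are obvious after applying the spectral projection of $A$ on $[0,n]$, which makes $w$ of class $C^{2}$, and their integrated forms pass to the limit as $n\to+\infty$. We normalize the energy as
$$E(u,p):=|p|^{2}+|Au|^{2}-\lambda|A^{1/2}u|^{2}+\frac{1}{2}|A^{1/2}u|^{4}.$$

\begin{prop}[Well-posedness]\label{prop:wp}
For each $s\geq 0$, equation (\ref{eqn:duffing}) has exactly one solution $u\in\XX$ with a prescribed value $U(s)\in\HH$. The map $U(0)\mapsto U(s)$ is a homeomorphism of $\HH$.
\end{prop}

\begin{proof}
The operator $(u,p)\mapsto(p,-A^{2}u)$ generates a unitary group on $\HH$. The remaining term $(0,f(t)-p-N(u))$ is continuous in $t$, and Lipschitz continuous in $(u,p)$ on bounded sets. For such equations the contraction principle gives a unique local solution in both time directions, which depends continuously on the data and extends as long as it stays bounded (see~\cite[Chapter~4]{CH} or~\cite[Section~6.1]{P}). By (\ref{id:energy}), the function $e:=E(U)+\lambda^{2}/2\geq\|U\|^{2}$ satisfies $|e'|=2|\langle f-u',u'\rangle|\leq 3e+|f|^{2}$, and this excludes blow-up.
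\end{proof}

\subsection{Main result}

\begin{thm}[Ghisi, Gobbino and Haraux~\cite{GGH1}]\label{thm:main}
Given $0<\lambda_{1}<\lambda<\lambda_{2}$, there are $\ep_{0}>0$ and $M_{0}>0$, determined by these three numbers alone, with the following properties. Assume that $A$ satisfies the $(\lambda_{1},\lambda_{2})$ gap condition, and that $f:[0,+\infty)\to H$ is continuous with
$$\ell:=\limsup_{t\to+\infty}|f(t)|\leq\ep_{0}.$$
\begin{enumerate}
\item \emph{(Alternative)} Each solution $u$ to (\ref{eqn:duffing}) satisfies
\begin{equation}
\limsup_{t\to+\infty}\left(|u'(t)|+|A(u(t)-\sigma e_{1})|\right)\leq M_{0}\ell
\label{th:alt}
\end{equation}
for exactly one $\sigma\in\Sigma$, which we call the type of $u$.

\item \emph{(Asymptotic convergence)} If two solutions $u$ and $v$ have the same type, then $\|U(t)-V(t)\|\to 0$ as $t\to+\infty$.

\item \emph{(Stable regimes)} For each $\sigma\in\{-\sigma_{0},\sigma_{0}\}$, the initial data of solutions of type $\sigma$ form a nonempty open set in $\HH$.

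\item \emph{(Unstable regime)} The initial data of solutions of type $0$ form a nonempty closed set in $\HH$.
\end{enumerate}
\end{thm}

\section{Proof of the main result}\label{sec:main}

All constants in the sequel depend only on $\lambda$, $\lambda_{1}$, $\lambda_{2}$.

\subsection{Proof of Theorem~\ref{thm:main} -- Auxiliary results}

We split vectors as $u=u_{-}e_{1}+u_{+}$, with $u_{-}\in\re$ and $u_{+}$ orthogonal to $e_{1}$, and we set $d(U):=\min_{\sigma\in\Sigma}\|U-U_{\sigma}\|$. We fix the constants
$$\mu:=\min\left\{\sigma_{0}^{2},1-\frac{\lambda}{\lambda_{2}}\right\},
\qquad
\gamma:=\min\left\{\frac{1}{4},\mu\lambda_{1}^{2}\right\},
\qquad
\kappa:=\frac{(\lambda-\lambda_{1})^{2}}{6}.$$
Our multiplier is
\begin{equation}
Z(u):=h(u_{-})e_{1}+u_{+},
\qquad\text{where}\qquad
h(x):=x\,\frac{|x|-\sigma_{0}}{|x|+\sigma_{0}}.
\label{defn:Z}
\end{equation}
The function $h$ has the sign of the Duffing nonlinearity $x(x^{2}-\sigma_{0}^{2})$, but its size is comparable with $\dist(x,\Sigma)$. The corrected energy is the continuous function on $\HH$ defined by
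$$F(u,p):=E(u,p)+2\gamma\langle Z(u),p\rangle.$$
Its values at the equilibria are $F(U_{0})=0$ and $F(U_{\pm\sigma_{0}})=-3\kappa$.

\begin{prop}[The corrected energy]\label{prop:F}
There are positive constants $\nu$ and $M_{1}$ for which the following statements hold.
\begin{enumerate}
\item Along every solution to (\ref{eqn:duffing}), the function $F(U(t))$ is of class $C^{1}$ and satisfies (\ref{est:key}).
\item If $\sigma\in\Sigma$ and $\|U-U_{\sigma}\|\leq 1$, then $|F(U)-F(U_{\sigma})|\leq M_{1}\|U-U_{\sigma}\|^{2}$.
\item $F$ is bounded from below, and $F(u,p)\geq 0$ when $u_{-}=0$.
\end{enumerate}
\end{prop}

The next statement is a form of Gronwall's lemma. It serves to turn integral bounds into pointwise bounds.

\begin{prop}[Short time comparison]\label{prop:short}
There is a constant $M_{2}$ with the following property. Let $u$ and $v$ solve (\ref{eqn:duffing}) with forces $f$ and $\widehat{f}$, respectively, and let $0\leq s\leq t\leq s+1$. If $d(V)\leq 1$ and $|f-\widehat{f}|\leq\ep$ on $[s,t]$, then
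$$\min\left\{1,\|U(t)-V(t)\|^{2}\right\}\leq M_{2}\left(\|U(s)-V(s)\|^{2}+\ep^{2}\right).$$
\end{prop}

The last statement concerns two solutions with the same force.

\begin{prop}[Solutions near the same equilibrium]\label{prop:close}
There is a constant $r_{1}\in(0,1]$ with the following property. If $u$ and $v$ solve (\ref{eqn:duffing}), and for some $\sigma\in\Sigma$ both $U(t)$ and $V(t)$ are eventually within distance $r_{1}$ of $U_{\sigma}$, then $\|U(t)-V(t)\|\to 0$ as $t\to+\infty$.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:main} -- Conclusion}

We define the positive constants $M_{3}$ and $M_{0}$ by
$$M_{3}:=\frac{4M_{1}}{\nu^{2}},
\qquad
M_{0}^{2}:=2M_{2}\left(\frac{1+M_{3}}{\nu^{2}}+1\right).$$
Then we choose first $r_{0}\in(0,r_{1}]$, and next $\ep_{0}>0$, so small that
$$2r_{0}\leq\lambda_{1}\sigma_{0},
\qquad
M_{1}r_{0}^{2}<\kappa,
\qquad
2\ep_{0}\leq\nu,
\qquad
M_{0}\ep_{0}<r_{0},
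\qquad
4M_{3}\ep_{0}^{2}\leq\kappa.$$
Let $\mathcal{B}_{\sigma}$ be the open ball in $\HH$ with center $U_{\sigma}$ and radius $r_{0}$. By the first inequality the three balls are disjoint, and $d(U)=\|U-U_{\sigma}\|$ on $\mathcal{B}_{\sigma}$.

\paragraph{\textmd{\textit{Almost monotonicity}}}

Let $u$ be any solution, and let $\varphi(t):=F(U(t))$. We claim that, if $|f|\leq\ep\leq\nu$ on $[T,+\infty)$, then
\begin{equation}
\varphi(t)\leq\varphi(s)+M_{3}\ep^{2}
\qquad
\forall t\geq s\geq T.
\label{est:monotone}
\end{equation}
Suppose that $\varphi(s)<y<\varphi(t)$, and let $\tau$ be the first time after $s$ at which $\varphi(\tau)=y$. Then $\varphi'(\tau)\geq 0$, so that (\ref{est:key}) gives $d(U(\tau))\leq\ep/\nu\leq 1$. By Proposition~\ref{prop:F}(2), the value $y$ is within $M_{1}\ep^{2}/\nu^{2}$ of either $0$ or $-3\kappa$. Thus the interval $(\varphi(s),\varphi(t))$ is covered by two intervals of total length $M_{3}\ep^{2}$, which proves the claim.

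\paragraph{\textmd{\textit{Alternative}}}

Take any $\ep\in(\ell,\nu]$, and choose $T$ such that $|f|\leq\ep$ on $[T,+\infty)$. By (\ref{est:monotone}) and Proposition~\ref{prop:F}(3), the function $\varphi$ is bounded and
$$\limsup_{t\to+\infty}\varphi(t)-\liminf_{t\to+\infty}\varphi(t)\leq M_{3}\ep^{2}.$$
Integrating (\ref{est:key}) over $[t-1,t]$ we therefore find
$$\limsup_{t\to+\infty}\,\nu^{2}\int_{t-1}^{t}d(U(s))^{2}\,ds
\leq\ep^{2}+\limsup_{t\to+\infty}\left(\varphi(t-1)-\varphi(t)\right)
\leq(1+M_{3})\ep^{2}.$$
Now we apply Proposition~\ref{prop:short} with $v\equiv\sigma e_{1}$ and $\widehat{f}=0$, take the minimum over $\sigma\in\Sigma$, and integrate in $s$. For $t\geq T+1$ this gives
$$\min\left\{1,d(U(t))^{2}\right\}\leq M_{2}\left(\int_{t-1}^{t}d(U(s))^{2}\,ds+\ep^{2}\right).$$
Combining the last two estimates, and letting $\ep$ decrease to $\ell$, we obtain
$$\limsup_{t\to+\infty}\,\min\left\{1,d(U(t))^{2}\right\}\leq\frac{1}{2}M_{0}^{2}\ell^{2}<r_{0}^{2}\leq 1.$$
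Hence $U(t)$ lies eventually in the union of the three balls, and by continuity in just one of them, say $\mathcal{B}_{\sigma}$. In this ball $|u'|+|A(u-\sigma e_{1})|\leq\sqrt{2}\,d(U)$, and (\ref{th:alt}) follows. Conversely, since $M_{0}\ell<r_{0}$, inequality (\ref{th:alt}) implies that $U(t)\in\mathcal{B}_{\sigma}$ for large $t$. In particular $\sigma$ is unique.

\paragraph{\textmd{\textit{Asymptotic convergence}}}

Two solutions of type $\sigma$ lie eventually in $\mathcal{B}_{\sigma}$. Since $r_{0}\leq r_{1}$, Proposition~\ref{prop:close} applies to them.

\paragraph{\textmd{\textit{Stable regimes}}}

By symmetry it suffices to treat $\sigma=\sigma_{0}$. Fix $T$ such that $|f|\leq 2\ep_{0}$ on $[T,+\infty)$, and consider the open set
$$\Omega:=\left\{(u,p)\in\HH:\ F(u,p)<-2\kappa,\ u_{-}>0\right\}.$$
We claim that a solution has type $\sigma_{0}$ if and only if $U(s)\in\Omega$ for some $s\geq T$.

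Proposition~\ref{prop:F}(2) and the choice of $r_{0}$ show that $\mathcal{B}_{\sigma_{0}}\subseteq\Omega$, so the condition is necessary. Conversely, if $U(s)\in\Omega$, then (\ref{est:monotone}) with $\ep=2\ep_{0}$ gives $F(U(t))<-\kappa$ for all $t\geq s$. This excludes type $0$, because $F>-\kappa$ on $\mathcal{B}_{0}$. By Proposition~\ref{prop:F}(3) it also prevents $u_{-}$ from vanishing after time $s$. Thus $u_{-}$ stays positive, which excludes type $-\sigma_{0}$ and proves the claim.

The initial data of type $\sigma_{0}$ are therefore the union, over $s\geq T$, of the preimages of $\Omega$ under the homeomorphisms $U(0)\mapsto U(s)$ of Proposition~\ref{prop:wp}. This set is open and nonempty.

\paragraph{\textmd{\textit{Unstable regime}}}

The initial data of type $0$ are what remains of $\HH$ after removing two disjoint nonempty open sets. They form a closed set, which cannot be empty since $\HH$ is connected.\qed

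\section{Proof of auxiliary results}\label{sec:aux}

\subsection{Basic estimates and a multiplier inequality}

For $u\in D(A)$ the gap condition gives $0\leq\langle Au_{+},u_{+}\rangle\leq|Au_{+}|^{2}/\lambda_{2}$. From this and from the definitions of $\mu$ and $\gamma$ we have
\begin{equation}
|Au_{+}|^{2}-\lambda\langle Au_{+},u_{+}\rangle\geq\mu|Au_{+}|^{2},
\qquad
\gamma|u|^{2}\leq\mu|Au|^{2}.
\label{est:gap}
\end{equation}
The map $N:D(A)\to H$ is a cubic polynomial, and $|\langle Au,v\rangle|\leq|Au|\,|Av|/\lambda_{1}$. Hence its first and second differentials are bounded, on the ball $|Au|\leq\lambda_{1}\sigma_{0}+2$, by a constant $K$ depending only on $\lambda$ and $\lambda_{1}$.

We shall use the following inequality twice.

\begin{lemma}\label{lemma:mult}
Let $w\in\XX$ solve $w''+w'+A^{2}w+b=g$, where $b$ and $g$ are continuous with values in $H$. Let $z\in\XX$ satisfy, at all times,
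\begin{equation}
|z'|\leq|w'|,
\qquad
\langle Aw,Az\rangle+\langle b,z\rangle\geq\mu|Az|^{2}.
\label{hp:mult}
\end{equation}
Then
$$\left(|w'|^{2}+|Aw|^{2}+2\gamma\langle z,w'\rangle\right)'+2\langle b,w'\rangle
\leq|g|^{2}-\gamma\mu\left(|w'|^{2}+|Az|^{2}\right).$$
\end{lemma}

\begin{proof}
By (\ref{id:energy}) and (\ref{id:mixed}), the left-hand side is
$$2\langle g-w',w'\rangle+2\gamma\langle z',w'\rangle+2\gamma\langle g-w',z\rangle-2\gamma\left(\langle Aw,Az\rangle+\langle b,z\rangle\right).$$
The first term equals $|g|^{2}-|w'|^{2}-|g-w'|^{2}$. By (\ref{est:gap}) and (\ref{hp:mult}), the other three are at most
$$\frac{1}{2}|w'|^{2},
\qquad
|g-w'|^{2}+\gamma\mu|Az|^{2},
\qquad
-2\gamma\mu|Az|^{2},$$
respectively. It remains to add them and to recall that $\gamma\mu\leq 1/2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:F}}

The function $h$ is of class $C^{1}$, with $h'(x)=1-2\sigma_{0}^{2}(|x|+\sigma_{0})^{-2}\in[-1,1]$. Moreover
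\begin{equation}
\frac{1}{3}\dist(x,\Sigma)\leq|h(x)|\leq\dist(x,\Sigma)\leq|x|.
\label{est:h}
\end{equation}
The upper bound holds because $|h'|\leq 1$ and $h$ vanishes on $\Sigma$. For the lower bound, (\ref{defn:Z}) shows that $3|h(x)|\geq|x|$ if $|x|\leq\sigma_{0}/2$, and $3|h(x)|\geq\bigl||x|-\sigma_{0}\bigr|$ otherwise. Below we write $x:=u_{-}$ and $q:=\langle Au_{+},u_{+}\rangle\geq 0$, so that $|A^{1/2}u|^{2}=\lambda_{1}x^{2}+q$.

\paragraph{\textmd{\textit{Dissipation}}}

We apply Lemma~\ref{lemma:mult} with $w:=u$, $b:=N(u)$, $g:=f$, and $z:=Z(u)$. The first condition in (\ref{hp:mult}) follows from $|h'|\leq 1$. For the second one we compute
\begin{align*}
\langle Au,Az\rangle+\langle N(u),z\rangle
&=\lambda_{1}^{2}xh(x)+|Au_{+}|^{2}+(\lambda_{1}x^{2}+q-\lambda)(\lambda_{1}xh(x)+q)\\
&=\lambda_{1}^{2}x(x^{2}-\sigma_{0}^{2})h(x)+\left(|Au_{+}|^{2}-\lambda q\right)\\
&\qquad+q^{2}+\lambda_{1}q\left(x^{2}+xh(x)\right).
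\end{align*}
In the final expression, the first term equals $(|x|+\sigma_{0})^{2}\lambda_{1}^{2}h(x)^{2}\geq\mu\lambda_{1}^{2}h(x)^{2}$. The second is at least $\mu|Au_{+}|^{2}$ by (\ref{est:gap}). The last two are nonnegative because $|h(x)|\leq|x|$. So the sum is at least $\mu|Az|^{2}$, as required.

By (\ref{id:energy}), the left-hand side in the conclusion of Lemma~\ref{lemma:mult} is the derivative of $F(U(t))$, and it is continuous. By (\ref{est:h}),
$$d(U)^{2}=|u'|^{2}+\lambda_{1}^{2}\dist(x,\Sigma)^{2}+|Au_{+}|^{2}\leq 9\left(|u'|^{2}+|Az|^{2}\right).$$
This proves (\ref{est:key}) with $\nu:=\sqrt{\gamma\mu}/3$.

\paragraph{\textmd{\textit{Values near the equilibria}}}

The differential of $E$ at $(u,p)$ is
$$(y,\eta)\mapsto 2\langle p,\eta\rangle+2\langle Au,Ay\rangle+2\langle N(u),y\rangle.$$
It vanishes at $U_{\sigma}$, and it has Lipschitz constant at most $2+2K/\lambda_{1}$ in the unit ball around $U_{\sigma}$. In addition, (\ref{est:h}) gives $|Z(u)|\leq|u-\sigma e_{1}|$, whence $2|\langle Z(u),p\rangle|\leq\|U-U_{\sigma}\|^{2}/\lambda_{1}$. Statement~(2) follows with $M_{1}:=1+(K+\gamma)/\lambda_{1}$.

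\paragraph{\textmd{\textit{Lower bound}}}

From (\ref{est:gap}) and (\ref{est:h}) we have
\begin{gather*}
|p|^{2}+2\gamma\langle Z(u),p\rangle\geq-\gamma^{2}|Z(u)|^{2}\geq-x^{2}-\mu|Au_{+}|^{2},\\
E(u,0)\geq\frac{\lambda_{1}^{2}}{2}x^{4}-\lambda_{1}^{2}\sigma_{0}^{2}x^{2}+\mu|Au_{+}|^{2}.
\end{gather*}
Their sum is $F(u,p)\geq\frac{1}{2}\lambda_{1}^{2}x^{4}-(\lambda_{1}^{2}\sigma_{0}^{2}+1)x^{2}$, which proves statement~(3).\qed

\subsection{Proof of Proposition~\ref{prop:short}}

Let $w:=u-v$ and $\rho:=\|U-V\|^{2}$. We take $M_{2}:=e^{K}$, so we may assume that $\rho(s)<1$. Let $\tau$ be the first time in $[s,t]$ at which $\rho=1$, or $\tau:=t$ if there is no such time. On $[s,\tau]$ both $|Au|$ and $|Av|$ are at most $\lambda_{1}\sigma_{0}+2$, and hence (\ref{id:energy}) gives
$$\rho'=-2|w'|^{2}+2\langle f-\widehat{f},w'\rangle-2\langle N(u)-N(v),w'\rangle\leq\ep^{2}+K\rho.$$
Therefore $\min\{1,\rho(t)\}\leq\rho(\tau)\leq e^{K}(\rho(s)+\ep^{2})$.\qed

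\subsection{Proof of Proposition~\ref{prop:close}}\label{sec:close}

Choose $r_{1}\in(0,1]$ with $K^{2}r_{1}^{2}\leq\gamma\mu/2$. The differential of $N$ at $\sigma e_{1}$ is the symmetric operator
$$Ly:=(\lambda_{1}\sigma^{2}-\lambda)Ay+2\lambda_{1}^{2}\sigma^{2}y_{-}e_{1}.$$
The difference $w:=u-v$ solves
$$w''+w'+A^{2}w+Lw=g,
\qquad
g:=Lw-N(u)+N(v).$$
The differential of $N-L$ has norm at most $Kr_{1}$ within distance $r_{1}$ of $\sigma e_{1}$, and so $|g|\leq Kr_{1}|Aw|$ for large $t$.

We apply Lemma~\ref{lemma:mult} with $b:=Lw$ and $z:=\pm w_{-}e_{1}+w_{+}$, where the sign is minus if $\sigma=0$ and plus otherwise. With this choice $|z'|=|w'|$, $|Az|=|Aw|$, and $\pm(3\sigma^{2}-\sigma_{0}^{2})\geq\sigma_{0}^{2}\geq\mu$. Using (\ref{est:gap}) we see that
\begin{align*}
\langle Aw,Az\rangle+\langle Lw,z\rangle
&=\pm(3\sigma^{2}-\sigma_{0}^{2})\lambda_{1}^{2}w_{-}^{2}+|Aw_{+}|^{2}+(\lambda_{1}\sigma^{2}-\lambda)\langle Aw_{+},w_{+}\rangle\\
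&\geq\mu|Az|^{2},
\end{align*}
so that (\ref{hp:mult}) holds. Since $\langle Lw,w\rangle'=2\langle Lw,w'\rangle$, the function
$$Q:=|w'|^{2}+|Aw|^{2}+\langle Lw,w\rangle+2\gamma\langle z,w'\rangle$$
satisfies, for large $t$,
$$Q'\leq|g|^{2}-\gamma\mu\|U-V\|^{2}\leq-\frac{\gamma\mu}{2}\|U-V\|^{2}.$$
Now $Q$ is bounded because $U-V$ is bounded, and hence $\|U-V\|^{2}$ is integrable on $[0,+\infty)$. Finally, Proposition~\ref{prop:short} with $\widehat{f}=f$ and $\ep=0$, integrated in $s$, gives for large $t$
$$\min\left\{1,\|U(t)-V(t)\|^{2}\right\}\leq M_{2}\int_{t-1}^{t}\|U(s)-V(s)\|^{2}\,ds,$$
and the right-hand side tends to $0$.\qed

\end{document}
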